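\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RO}{\R_{+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of negative association of absolute values for measures built on generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of random variables is negatively associated if increasing functions of disjoint subfamilies are never positively correlated. Pilipczuk and Wojtaszczyk showed that the absolute values of the coordinates of a random point of a generalized Orlicz ball have this property. Wojtaszczyk extended the result to densities $m(\sum f_i(|x_i|))$ with $m$ log--concave and decreasing.

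We give a short proof of the general theorem. It uses no localization, no induction on the dimension and no inequality of Brunn--Minkowski type. It rests on the inequality $f(\theta b)-f(\theta a)\le f(b)-f(a)$, valid for an increasing convex $f$, $0\le a\le b$ and $0\le\theta\le1$.
\end{abstract}

\section{Introduction}

The subject of this note is the negative association of $|X_1|,\ldots,|X_n|$, where the vector $X$ has density $m(\sum f_i(|x_i|))$, the $f_i$ are Young functions and $m$ is log--concave and decreasing (Theorem \ref{main}). For the uniform measure on a generalized Orlicz ball the result is due to Pilipczuk and Wojtaszczyk \cite{PW}, whose argument runs through a long transfinite induction. The general case is due to Wojtaszczyk \cite{W}, who replaced that induction with a localization lemma. We know of no other proof. Applications can be found in \cite{PW} and \cite{BMM2}.

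Our proof has two parts. First, by averaging repeatedly along the coordinate directions, we show that the mean of an increasing function over the positive part of an Orlicz ball grows with the size of the ball. For finite, strictly increasing Young functions this fact was recently obtained in a different way by Bednorz, Martynek and Meller \cite{BMM}. We then deduce the theorem by writing the density as a mixture of indicators of balls. No result of the papers mentioned above is assumed.

The words \emph{increasing} and \emph{decreasing} are meant in the weak sense. For functions of several variables they refer to the coordinate--wise order, which we denote by $\le$. The following notion goes back to Alam and Saxena \cite{AS} and to Joag--Dev and Proschan \cite{JP}.

\begin{Def}
Random variables $X_1,\ldots,X_n$ are \emph{negatively associated} if
$$\cov\big(F((X_i)_{i\in I}),\,G((X_j)_{j\in J})\big)\le 0$$
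for all disjoint $I,J\subset\{1,\ldots,n\}$ and all bounded increasing functions $F,G$.
\end{Def}

All functions are taken to be Borel. Nothing is lost by this, since an increasing function agrees almost everywhere with an increasing Borel function.

\begin{Def}
A \emph{Young function} is an increasing convex function $f:\RO\to[0,\infty]$ with $f(0)=0$, which on $(0,\infty)$ is neither identically $0$ nor identically $\infty$.
\end{Def}

In the density $m(\sum f_i(|x_i|))$ we set $m(\infty)=0$. A Young function is continuous except possibly at one point, where it jumps to $\infty$. Its value there affects the density only on a null set, so we assume that Young functions are left--continuous.

As only absolute values matter, we work in $\RO^n$, with Lebesgue measure $\lambda$. Given Young functions $f_1,\ldots,f_n$ and $t\in\RO$, put
$$U(x)=\sum_{i=1}^n f_i(x_i),\qquad K_t=\{x\in\RO^n: U(x)\le t\}.$$
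The sets $K_t$ are compact, convex and increase with $t$. For $t>0$ they are the positive parts of \emph{generalized Orlicz balls}.

We shall use one standard consequence of the spectral theorem:
\begin{itemize}
\item[$(*)$] If $P$ is a self--adjoint operator on a Hilbert space and $0\le P\le \mathrm{Id}$, then for every vector $g$ the sequence $P^kg$ converges to the orthogonal projection of $g$ onto $\{h:Ph=h\}$.
\end{itemize}

\section{An Efron type lemma}

Efron \cite{E} proved that independent variables with log--concave densities, conditioned on their sum, increase stochastically with that sum. This does not apply to the summands $f_i(x_i)$: already for $f_i(x)=x^2$ the image of Lebesgue measure is not log--concave. Lemma \ref{mono} below is a substitute in which the sum is bounded rather than fixed.

For finite, strictly increasing $f_i$ that lemma is contained in the ``monotone budget coupling'' of \cite{BMM}, which is built one coordinate at a time with the help of Pr\'ekopa's theorem and is applied there to Sudakov minoration. The relation $\preceq$ used below is the one satisfied by that coupling. We argue instead by running two Markov chains that preserve the relation. This is the method of Holley \cite{H}, which Liggett \cite{L} used for Efron's theorem in the discrete setting. It leaves only a one--dimensional statement to check.

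\begin{lemma}\label{one}
Let $f$ be a Young function, and for $\rho\in\RO$ define $\ell(\rho)$ by $\{f\le\rho\}=[0,\ell(\rho)]$. Then for every $\theta\in[0,1]$ both $\theta\ell(\rho)$ and $\rho-f(\theta\ell(\rho))$ are increasing functions of $\rho$.
\end{lemma}

\begin{proof}
Let $\rho<\rho'$, $a=\ell(\rho)$ and $b=\ell(\rho')$. Clearly $a\le b$, and if $a=b$ we are done. If $a<b$, then $f$ is finite and continuous on $[0,b]$ and exceeds $\rho$ on $(a,b]$, so $f(a)=\rho$. The interval $[\theta a,\theta b]$ is no longer than $[a,b]$ and starts no further to the right. As $f$ is convex and increasing,
$$f(\theta b)-f(\theta a)\le f(b)-f(a)\le\rho'-\rho.\qedhere$$
\end{proof}

\begin{lemma}\label{mono}
Let $F:\RO^n\to\R$ be bounded and increasing. If $s\le t$ and $\lambda(K_s)>0$, then
$$\frac1{\lambda(K_s)}\int_{K_s}F\le\frac1{\lambda(K_t)}\int_{K_t}F.$$
\end{lemma}

\begin{proof}
Let $\ell_i$ be the function associated with $f_i$ in Lemma \ref{one}. The line through $x\in K_t$ in the $i$-th coordinate direction meets $K_t$ in the segment on which the $i$-th coordinate runs over $[0,\ell_i(\rho)]$, where $\rho=t-U(x)+f_i(x_i)$. For $\theta\in[0,1]$ let $S^t_{i,\theta}x\in K_t$ be the point obtained from $x$ by replacing $x_i$ with $\theta\ell_i(\rho)$. For a function $g$ on $K_t$ put
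$$P_{t,i}\,g(x)=\int_0^1 g(S^t_{i,\theta}x)\,d\theta,\qquad P_t=\frac1n\sum_{i=1}^nP_{t,i}.$$
Thus $P_{t,i}$ averages $g$ over the segment. We use the same notation with $s$ in place of $t$.

\medskip
\emph{Averaging preserves order.} For $x\in K_s$ and $y\in K_t$ write $x\preceq y$ if
$$x\le y\quad\text{and}\quad s-U(x)\le t-U(y).$$
If $x\preceq y$, then $\rho=s-U(x)+f_i(x_i)$ is at most $\rho'=t-U(y)+f_i(y_i)$. By Lemma \ref{one},
$$\theta\ell_i(\rho)\le\theta\ell_i(\rho')\quad\text{and}\quad\rho-f_i(\theta\ell_i(\rho))\le\rho'-f_i(\theta\ell_i(\rho')),$$
which says exactly that $S^s_{i,\theta}x\preceq S^t_{i,\theta}y$. Since $F(x)\le F(y)$ whenever $x\preceq y$, induction on $k$ gives $P_s^kF(x)\le P_t^kF(y)$ whenever $x\preceq y$. Taking $y=x$ we obtain
\begin{equation}\label{iter}
P_s^kF\le P_t^kF\quad\text{on }K_s,\qquad k=0,1,2,\ldots
\end{equation}

\emph{The averages converge to the mean.} By Fubini's theorem $P_{t,i}$ is the orthogonal projection of $L^2(K_t)$ onto the functions that do not depend on $x_i$. Hence $P_t$ is self--adjoint and $0\le P_t\le\mathrm{Id}$. If $P_tg=g$, then
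$$\sum_{i=1}^n\|g-P_{t,i}\,g\|^2=n\langle g-P_tg,g\rangle=0.$$
So all distributional partial derivatives of $g$ vanish in the interior of the convex set $K_t$, and $g$ is constant almost everywhere. By $(*)$, the functions $P_t^kF$ converge in $L^2(K_t)$, and so also in $L^2(K_s)$, to the mean of $F$ over $K_t$. In the same way $P_s^kF$ converges in $L^2(K_s)$ to the mean of $F$ over $K_s$. Now let $k\to\infty$ in (\ref{iter}).
\end{proof}

\section{From Orlicz balls to negative association}

Joag--Dev and Proschan \cite{JP} derived negative association from Efron's theorem, and Lemma \ref{mono} will play the same role here. As in \cite{PW} and \cite{W}, one inequality is applied twice, once to each block of coordinates. For us it is the following.

\begin{lemma}\label{cheb}
Let $X$ be a random vector in $\RO^n$ with density $M(U(x))$, where $M:[0,\infty]\to[0,\infty]$ is decreasing and $M(\infty)=0$. If $F:\RO^n\to\R$ is bounded and increasing and $\phi:\RO\to\R$ is bounded and decreasing, then
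$$\cov\big(F(X),\phi(U(X))\big)\le0.$$
\end{lemma}

\begin{proof}
We may assume $\phi\ge0$, and we set $\phi(\infty)=0$. Then
$$\phi(U)=\int_0^\infty\1_{\{\phi(U)>h\}}\,dh,\qquad M(U)=\int_0^\infty\1_{\{M(U)>h\}}\,dh,$$
and each non--empty set appearing here is the union of an increasing sequence of sets $K_t$. By the first formula it is enough to prove $\cov(F(X),\1_K(X))\le0$ for $K=K_r$, $r\in\RO$. We may assume $\lambda(K)>0$ and, after subtracting a constant from $F$, that $\int_KF=0$.

By Lemma \ref{mono}, $\int_{K_t}F\le0$ for $t\le r$ and $\int_{K_t}F\ge0$ for $t\ge r$. In both cases the set $L=K_t$ satisfies
\begin{equation}\label{signs}
\int_{L\cap K}F\le0\le\int_{L\setminus K}F.
\end{equation}
For $h>0$ the set $L=\{M(U)>h\}$ has finite measure, so by dominated convergence it satisfies (\ref{signs}) too. Integrating over $h$ gives
$$\E F(X)\1_K(X)\le0\le\E F(X)\1_{K^c}(X).$$
With $p=\E\1_K(X)$ we conclude that
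$$\cov\big(F(X),\1_K(X)\big)=(1-p)\,\E F(X)\1_K(X)-p\,\E F(X)\1_{K^c}(X)\le0.\qedhere$$
\end{proof}

We can now prove the theorem of \cite{W}.

\begin{thm}\label{main}
Let $f_1,\ldots,f_n$ be Young functions and let $m:\RO\to\RO$ be log--concave and decreasing. If a random vector $X$ in $\R^n$ has density $m(\sum_i f_i(|x_i|))$, then $|X_1|,\ldots,|X_n|$ are negatively associated.
\end{thm}

\begin{proof}
Fix disjoint non--empty sets $I,J$ and bounded increasing functions $F,G$. Adding dummy variables to $G$, we may assume that $J$ is the complement of $I$. Let $Y=(|X_i|)_{i\in I}$ and $Z=(|X_j|)_{j\in J}$. After multiplying $m$ by $2^n$, the pair $(Y,Z)$ has density $m(U(y)+V(z))$ on $\RO^I\times\RO^J$, where now $U(y)=\sum_{i\in I}f_i(y_i)$ and $V(z)=\sum_{j\in J}f_j(z_j)$.

The vector $Y$ has density $M(U(y))$, where
$$M(u)=\int_{\RO^J}m(u+V(z))\,dz$$
is decreasing and $M(\infty)=0$. Almost surely $U(Y)$ lies in the interval $D=\{u:0<M(u)<\infty\}$. For $u\in D$ let $Z_u$ have density $m(u+V(z))/M(u)$, and put $\phi(u)=\E G(Z_u)$. Then $\E(G(Z)\mid Y)=\phi(U(Y))$.

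We claim that $\phi$ is decreasing on $D$. Take $u<u'$ in $D$. Since $m$ is log--concave and decreasing, the function $\psi(r)=m(u'+r)/m(u+r)$, with $0/0=0$, is decreasing on $\RO$ and has values in $[0,1]$. The density of $Z_{u'}$ is proportional to $\psi(V)$ times the density of $Z_u$. So Lemma \ref{cheb}, applied to $Z_u$, gives
$$\phi(u')=\frac{\E\,G(Z_u)\psi(V(Z_u))}{\E\,\psi(V(Z_u))}\le\E G(Z_u)=\phi(u).$$

Extend $\phi$ to a bounded decreasing function on $\RO$. Lemma \ref{cheb}, applied this time to $Y$, gives
$$\cov\big(F(Y),G(Z)\big)=\cov\big(F(Y),\phi(U(Y))\big)\le0.\qedhere$$
\end{proof}

Taking for $m$ a multiple of the indicator of an interval $[0,t]$ gives the theorem of \cite{PW} on uniform measures.

\begin{rem}
The lemmas of \cite{W} also allow log--concave weights, that is, densities $m(U(x))\prod_i w_i(x_i)$ on $\RO^n$. The proof above shows that the coordinates are negatively associated in this case too, after the following changes.

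Move the origin to the lower corner of the box on which $\prod w_i>0$, absorbing into $m$ the values of the $f_i$ at that corner, and set $f_i=\infty$ to the right of the support of $w_i$. Then $w_i>0$ in the interior of $\{f_i<\infty\}$. Replace Lebesgue measure throughout by $\prod w_i(x_i)\,dx_i$, which is finite and equivalent to it on each $K_t$. In each coordinate replace $\theta\ell(\rho)$ by the point $q\in[0,\ell(\rho)]$ with $W(q)=\theta W(\ell(\rho))$, where $W(x)=\int_0^xw$.

Only Lemma \ref{one} has to be checked again. Let $q\le q'$ be the points corresponding to $a<b$. Its proof needs $q\le a$, which is clear, and $q'-q\le b-a$, which is clear if $a=0$ or $\theta=0$. In the remaining case note that $\log W$ is concave, because $W(x)/w(x)=\int_0^\infty w(x-u)/w(x)\,du$ is increasing (here $w=0$ on the negative half--line). It is also strictly increasing on $(0,b]$, and it rises by the same amount $\log(1/\theta)$ on $[q,a]$ and on $[q',b]$. Hence $a-q\le b-q'$, as required.
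\end{rem}

\end{document}
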